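\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\lsgeq}{\succcurlyeq}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\vol}{\operatorname{vol}}

\title[Pluricanonical maps and two holomorphic forms]{On pluricanonical maps of $n$-folds of general type with two holomorphic $(n-1)$-forms}
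\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $|mK_X|$ defines a birational map for all $m\geq 25$ and all minimal 3-folds $X$ of general type with $h^{2,0}(X)\geq 2$. In every dimension $n\geq 3$, we prove that two independent holomorphic $(n-1)$-forms force a pencil whose general member $F$ makes $(n^2-n+2)K_X-F$ pseudo-effective. Effective birationality for such $n$-folds is thereby reduced to dimension $n-1$, with a loss which is polynomial in $n$. For 4-folds we obtain the explicit bound $847$. The proofs combine Bott's connection with a Hessian attached to an arbitrary prime divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Explicit birational geometry asks how early the pluricanonical maps of a variety of general type become birational. By theorems of Christopher D. Hacon, James McKernan, Shigeharu Takayama and Hajime Tsuji (\cite{HM,Tak,Tsuji}), there is a least integer $r_n$ such that $|mK|$ defines a birational map for all $m\geq r_n$ and all smooth projective $n$-folds of general type. These $n$-folds also have a least volume $v_n>0$. Both $r_n$ and $1/v_n$ grow at least doubly exponentially (\cite{ETW}).

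Enrico Bombieri proved that $r_2=5$ (\cite{Bom}). Jungkai A. Chen and Meng Chen proved that $r_3\leq 57$ (\cite{EXP3,Chen18}), and the expected value is $27$. Tianyue Zhang proved that $|mK|$ defines a generically finite map on every 3-fold of general type when $m\geq 38$ (\cite[Theorem 1.3]{Zhang}). Recently, Pinxian Bie, Peien Du and Zhengjie Yu proved that $v_3=\frac1{420}$ (\cite{BDY}), and Zhengjie Yu obtained the optimal birationality bound $14$ for 3-folds with $p_g>0$ (\cite{Yu}).

The hardest cases in \cite{EXP3,Zhang} have $q=p_g=0$ and $\chi(\OO)\geq2$, so they carry holomorphic 2-forms. Meng Chen and Zhi Jiang showed how to use holomorphic forms when there are enough of them (\cite{CJ}). They extract a pencil from determinants of $k$-forms when $h^{k,0}>\binom nk$. In dimension three they also treat three 2-forms, and two 2-forms which are pointwise proportional. Their argument does not apply to a pair of pointwise independent forms.

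We show that two $(n-1)$-forms are always enough. Our main results are the three theorems below.

\begin{theorem}\label{thm3}
Let $X$ be a minimal 3-fold of general type with $h^{2,0}(X)\geq 2$. Then $|mK_X|$ defines a birational map when $m\geq 25$. This holds in particular if $\chi(\OO_X)\geq 3$.
\end{theorem}

\begin{theorem}\label{thmN}
Let $X$ be a minimal $n$-fold of general type with $n\geq3$ and
\[
p_g(X)+h^{n-1,0}(X)\geq 2.
\]
Then there are a resolution $\pi:W\to X$ and a fibration of $W$ onto a curve, with general fiber $F$, such that $(n^2-n+2)\pi^*K_X-F$ is pseudo-effective. Moreover,
\[
K_X^n\geq \frac{v_{n-1}}{(n^2-n+3)^n},
\]
and $|mK_X|$ defines a birational map when $m\geq (n^2-n+3)\big((n-1)r_{n-1}+2\big)$.
\end{theorem}

\begin{theorem}\label{thm4}
Let $X$ be a minimal 4-fold of general type with $p_g(X)+h^{3,0}(X)\geq 2$. Then $K_X^4\geq \frac{1}{4312440}$, and $|mK_X|$ defines a birational map when $m\geq 847$. This holds in particular if $q(X)=0$ and $\chi(\OO_X)<0$.
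\end{theorem}

When there are two $(n-1)$-forms, nothing is assumed about the plurigenera or the volume. For 4-folds with $p_g\geq2$, the much better bound $35$ is known (\cite{EXP3}). The content of Theorem \ref{thm4} is the case $p_g\leq 1$.

Recall that $\delta(X)=\min\{m\mid P_m(X)\geq2\}$. The possible baskets of 3-folds with $\delta\geq13$ are listed in \cite[Table 10.1]{Zhang}, which refines the tables of \cite{EXP3}. We exclude every basket with $\chi=3$ from this list.

\begin{corollary}\label{coroDelta}
Let $X$ be a minimal 3-fold of general type with $\delta(X)\geq13$. Then $\chi(\OO_X)=2$. Combined with \cite{BDY}, this leaves only the types $21$, $28$, $29$, $41$, $52$ and $53$.
\end{corollary}

The first example below shows that Theorem \ref{thm3} fails without the hypothesis on forms. The second shows that invariants of lower dimension must appear in Theorem \ref{thmN}.

\begin{example}[\cite{IF}]
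The general $X_{46}\subset\bP(4,5,6,7,23)$ has $h^{2,0}=0$, and $|26K|$ does not define a birational map.
\end{example}

\begin{example}
Let $Y$ be a minimal $(n-1)$-fold of general type with $p_g(Y)>0$, and let $C$ be a curve of genus $2$. Then $Y\times C$ satisfies the hypothesis of Theorem \ref{thmN}. Its $m$-canonical map is birational only if that of $Y$ is.
\end{example}

We do not prove that $r_3=27$, and we do not claim that our constants are optimal. The method gives nothing for 3-folds with $p_g=0$ and $h^{2,0}\leq1$.

The main difficulty is to produce an effective divisor, since two sections of a bundle of rank $n$ are expected to be independent outside codimension $n-1$. We regard the two forms as vector fields with values in $K_X$ and take the foliation $\cG$ which they generate under Lie brackets. Bott's connection (\cite{Bott}) and Hodge theory force the iterated brackets to degenerate along a divisor $Z$ on which the two forms stay linearly independent. We then show that the square of a suitable form restricted to a prime divisor $Y$ extends to a section of $2K_X+2Y$. Two such sections give the pencil. On a 3-fold with $\cG=T_X$, the divisor $Z$ is tricanonical, and its equation is unchanged when both forms change sign. This removes the hyperelliptic obstructions to birationality.

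The extension is given by the classical Hessian, or second Rankin--Cohen bracket (\cite{Cohen}). Its obstruction is the cocycle governing projective structures along a foliation (see \cite{DG}). Hodge pairings and differentiation along a 2-form are also used in \cite{BDY,Yu}, and Proposition \ref{propHess} should be compared with the polar squares there. The use of the theorem of Campana and P\u aun to compare a determinant with $K_X$ follows \cite{CJ}. The passage from a pencil to birationality follows \cite{EXP2,EXP3,Zhang}.

Section \ref{secP} collects known results. Sections \ref{secHess}, \ref{secPencil} and \ref{secN} prove Theorem \ref{thmN}. Sections \ref{sec3} and \ref{secEnd} prove the remaining statements.

\section{Preliminaries}\label{secP}

We work over $\bC$ and follow the terminology of \cite{KM}. A \textit{minimal} variety is projective, $\bQ$-factorial and terminal, with nef canonical divisor. The numbers $h^{k,0}$ are those of a resolution. A \textit{fibration} is a surjective morphism with connected fibers.

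We write $D_1\geq_\bQ D_2$ if $D_1-D_2$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor. We write $\Lambda_1\lsgeq\Lambda_2$ if the linear system $\Lambda_1$ contains $\Lambda_2$ plus a fixed effective divisor. For a smooth variety $F$ of general type, $\sigma:F\to F_0$ denotes the map to a minimal model, which we make a morphism by blowing up, and we put $K_0=\sigma^*K_{F_0}$. An $(a,b)$-\textit{surface} is a surface of general type with $K_0^2=a$ and $p_g=b$.

\begin{theorem}\label{thmKnown}
Let $X$ be a minimal 3-fold of general type.
\begin{enumerate}
\item $K_X^3\geq\frac1{1680}$, and $|mK_X|$ defines a birational map when $m\geq57$ (\cite{EXP3,Chen18}).
\item If $q(X)>0$, then $|mK_X|$ defines a birational map when $m\geq5$ (\cite{CCCJ}).
\item If $p_g(X)>0$, then $K_X^3\geq\frac1{75}$, and $|mK_X|$ defines a birational map when $m\geq18$ (\cite[Corollary 1.7]{EXP3}, \cite{Chen03,Chen07}).
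\end{enumerate}
\end{theorem}

The next theorem is the birationality criterion of Vladimir Ma\c sek and Adrian Langer.

\begin{theorem}[{\cite{Masek}, \cite[Theorem 0.1]{Langer}, \cite[Theorem 2.3]{CCCJ}}]\label{thmML}
Let $L$ be a nef $\bQ$-divisor on a smooth projective surface $F$. Suppose that $L^2>8$ and that
\[
(L\cdot C)>\frac{4}{1+\sqrt{1-8/L^2}}
\]
for every curve $C$ through a very general point. Then $|K_F+\lceil L\rceil|$ defines a birational map.
\end{theorem}

The right hand side is always less than $4$, and it is less than $3$ when $L^2>9$.

\begin{proposition}\label{propSurf}
Let $F$ be a smooth projective surface of general type.
\begin{enumerate}
\item If $F$ is not a $(1,2)$-surface, then $(K_0\cdot C)\geq2$ for every curve $C$ through a very general point (\cite[Lemma 2.5]{EXP3}).
\item If $p_g(F)>0$ and $L\geq_\bQ\lambda K_0$ with $\lambda>1$, then $h^0(K_F+\lceil L\rceil)>0$ (\cite[Lemma 2.14]{EXP2}).
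\item If $q(F)>0$, then $K_0^2\geq 2p_g(F)\geq 2q(F)$ (\cite{Deb}).
\item If $F$ is a $(2,2)$-surface, then $|3K_F|$ defines a birational map (\cite{Bom}).
\item The canonical model of a $(1,2)$-surface is a hypersurface of degree $10$ in $\bP(1,1,2,5)$, and that of a $(2,3)$-surface is a hypersurface of degree $8$ in $\bP(1,1,1,4)$ (\cite{Hor}).
\end{enumerate}
\end{proposition}

We need two comparison inequalities. The first holds in every dimension.

\begin{proposition}[{\cite[Lemma 2.1]{EXP3}}]\label{propCC}
Let $X$ be a minimal variety of general type, $\pi:W\to X$ a resolution, and $W\to B$ a fibration onto a curve with general fiber $F$. Suppose that $|lK_W|\lsgeq|pF|$ and that $|pF|$ moves. Then $\pi^*K_X|_F\geq_\bQ\frac{p}{l+p}K_0$.
\end{proposition}

\begin{proposition}[{\cite[Proposition 4.1]{Zhang}}]\label{propZhang}
Let $X$ be a minimal 3-fold of general type and let $\Lambda\subseteq|lK_X|$ be a 1-dimensional subsystem. On a suitable resolution $\pi:W\to X$, let $F$ be a general fiber of the fibration induced by $\Lambda$. Then for every divisor $D\sim(l+1)K_X$ there is a divisor $D_0\sim K_{F_0}$ such that $\pi^*D|_F-\sigma^*D_0$ is effective.
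\end{proposition}

A \textit{foliation} is a saturated subsheaf $\cG\subseteq T_X$ which is closed under the Lie bracket. We allow $\cG=T_X$. Its canonical divisor is given by $\det\cG=\OO_X(-K_\cG)$. The following is the theorem of Fr\'ed\'eric Campana and Mihai P\u aun, applied on a resolution and pushed forward.

\begin{theorem}[\cite{CP}]\label{thmCP}
Let $\cG$ be a foliation on a minimal variety. Then $K_\cG$ is pseudo-effective.
\end{theorem}

\begin{definition}
Let $X$ be a minimal variety of general type. A \textit{pencil of level $a$} consists of a resolution $\pi:W\to X$ and a fibration $f:W\to B$ onto a smooth curve, with general fiber $F$, such that $a\pi^*K_X-F$ is pseudo-effective.
\end{definition}

A pencil of level $a$ also has every larger level, and $W$ may be replaced by any higher model. If $M$ is a divisor on $X$ with $h^0(M)\geq2$ and $aK_X-M$ pseudo-effective, then a 1-dimensional subsystem of $|M|$ induces a pencil of level $a$.

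\section{The Hessian of a divisor}\label{secHess}

In this section and the next, $X$ is a minimal $n$-fold of general type with $n\geq3$. Let $U$ be its smooth locus and let $\pi:W\to X$ be a resolution which is an isomorphism over $U$. Write $K=K_X$ and $H=H^0(W,\Omega_W^{n-1})$.

A form $\omega\in H$ defines a derivation
\[
\partial:\OO_U\to\OO_U(K),\qquad \partial\varphi=d\varphi\wedge\omega.
\]
Equivalently, it defines a section $v_\omega$ of $T_U\otimes\OO_U(K)$. An \textit{$\omega$-connection} on a line bundle $N$ is a $\bC$-linear map $\nabla:N\to N\otimes\OO(K)$ such that $\nabla(\varphi z)=z\otimes\partial\varphi+\varphi\nabla z$. Two $\omega$-connections differ by a section of $\OO(K)$, and every local frame of $N$ defines one. Thus the obstruction to an $\omega$-connection on $\OO_U(D)$ is a class
\[
e_\omega(D)\in H^1(U,\OO(K)),
\]
represented by $d\log g_{ij}\wedge\omega$, where $g_{ij}$ are transition functions.

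For a prime divisor $Y$ on $X$ with strict transform $\widetilde Y\subset W$, define a Hermitian form on $H$ by
\[
b_Y(\omega,\omega')=(\sqrt{-1})^{(n-1)^2}\int_{\widetilde Y}\omega\wedge\overline{\omega'}.
\]
It is positive semidefinite, and its kernel consists of the forms with $\omega|_Y=0$. We extend $e_\omega(D)$ and $b_D$ linearly to divisors with real coefficients.

\begin{lemma}\label{lemHodge}
The following statements hold.
\begin{enumerate}
\item $H^1(U,\OO(2K))=0$.
\item $e_\omega(D)=0$ if and only if $b_D(\omega,\cdot)=0$. In particular, $b_D$ depends only on the linear equivalence class of $D$.
\item $b_K$ is positive definite.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaves $\OO_X(jK)$ are Cohen--Macaulay (\cite[Corollary 5.25]{KM}), and $X\setminus U$ has codimension at least $3$. Thus $H^1(U,\OO(jK))=H^1(X,\OO(jK))$. For $j=2$ this group vanishes by Kawamata--Viehweg vanishing theorem. This proves (1).

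For $j=1$, Grauert--Riemenschneider vanishing theorem shows that the restriction
\begin{equation}\label{eqRes}
H^1(W,\Omega_W^n)\to H^1(U,\OO(K))
\end{equation}
is an isomorphism. Let $\widetilde D$ be the strict transform of $D$. Up to a universal non-zero constant, \eqref{eqRes} sends $c_1(\widetilde D)\wedge\omega$ to $e_\omega(D)$. By Serre duality and Hodge symmetry, $c_1(\widetilde D)\wedge\omega$ vanishes if and only if
\[
\int_Wc_1(\widetilde D)\wedge\omega\wedge\overline{\omega'}=\int_{\widetilde D}\omega\wedge\overline{\omega'}
\]
vanishes for all $\omega'\in H$. This proves (2).

Since $K_W$ is big, a positive multiple of it is linearly equivalent to $A+E$, where $A$ is a general very ample divisor and $E\geq0$. The form $b_{\pi_*A}$ is positive definite because $c_1(A)$ is a K\"ahler class, and $b_{\pi_*E}$ is positive semidefinite. This proves (3).
\end{proof}

\begin{proposition}\label{propHess}
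Let $Z$ be an effective divisor on $X$ with equation $z\in H^0(\OO_X(Z))$. Let $\omega\in H$, and suppose that $b_Z(\omega,\cdot)=t\,b_K(\omega,\cdot)$ for a real number $t\geq0$. Then there is a section $h\in H^0(2K+2Z)$ with the following property. If $z=x^\mu$ near a general point of a component of $Z$, where $x$ is a local coordinate, then
\begin{equation}\label{eqOrder}
h\equiv\mu(\mu+2t)(\partial x)^2x^{2\mu-2}\pmod{x^{2\mu-1}}.
\end{equation}
In particular, $h$ vanishes to order exactly $2\mu-2$ along this component if $\omega$ restricts non-trivially to it.
\end{proposition}

\begin{proof}
Take an affine open cover $\{U_i\}$ of $U$ and $\omega$-connections $\nabla_i$ on $\OO(K)|_{U_i}$. Write $\nabla_j=\nabla_i+a_{ij}$, where $a_{ij}$ is a section of $\OO(K)$. By Lemma \ref{lemHodge} (2), we have $e_\omega(Z)=t\,e_\omega(K)$. Thus we can choose $\omega$-connections on $\OO(Z)|_{U_i}$, also denoted by $\nabla_i$, such that $\nabla_j=\nabla_i+ta_{ij}$. The induced connections on $\OO(Z+K)$ differ by $(t+1)a_{ij}$.

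Writing $a=a_{ij}$, we get
\begin{align*}
\nabla_jz&=\nabla_iz+taz,\\
\nabla_j^2z&=\nabla_i^2z+(2t+1)a\nabla_iz+t\big(\nabla_ia+(t+1)a^2\big)z.
\end{align*}
Define a section of $\OO(2K+2Z)$ on $U_i$ by
\[
Q_i=(2t+1)(\nabla_iz)^2-2t\,z\nabla_i^2z.
\]
The terms in $az\nabla_iz$ cancel in $Q_j-Q_i$, and
\begin{equation}\label{eqCocycle}
Q_j-Q_i=-t^2(2\nabla_ia+a^2)z^2.
\end{equation}
Thus $(Q_j-Q_i)/z^2$ is a regular cocycle with values in $\OO(2K)$. By Lemma \ref{lemHodge} (1), it equals $c_i-c_j$ for some sections $c_i$ of $\OO(2K)$ on $U_i$. The sections $Q_i+c_iz^2$ glue to a section $h$ on $U$, which extends to $X$ by reflexivity.

If $z=x^\mu$, the coefficient of $(\partial x)^2x^{2\mu-2}$ in $Q_i$ is
\[
(2t+1)\mu^2-2t\mu(\mu-1)=\mu(\mu+2t),
\]
and all other terms of $h$ are divisible by $x^{2\mu-1}$. Finally, the restriction of $\partial x=dx\wedge\omega$ to $\{x=0\}$ corresponds to $\omega|_{\{x=0\}}$ under adjunction.
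\end{proof}

\begin{remark}\label{remNatural}
If $z\in H^0(lK)$, then $t=l$, and we may use the connections induced by those on $\OO(K)$. By \eqref{eqCocycle}, in every local frame of $\OO(K)$ we then have
\[
h\equiv(2l+1)(\partial z)^2-2l\,z\,\partial^2z\pmod{z^2}.
\]
The right hand side is unchanged if $\omega$ is replaced by $-\omega$.
\end{remark}

\begin{corollary}\label{coroTwo}
Let $Z$ be an effective divisor on $X$ such that $b_Z$ has rank at least $2$. Then $h^0(2K+2Z)\geq2$.
\end{corollary}

\begin{proof}
Let $Y$ be a component of $Z$. By Lemma \ref{lemHodge} (3), we can diagonalize $b_Y$ with respect to $b_K$. Proposition \ref{propHess} applies to $Y$ and to each member $\omega$ of an eigenbasis. It gives a section of $2K+2Y$ which restricts to $(1+2t)(\omega|_Y)^2$ at the generic point of $Y$. The members with $t>0$ have linearly independent restrictions to $Y$.

Suppose that $b_Y$ has rank at least $2$ for some $Y$. Two linearly independent forms on the irreducible variety $Y$ have linearly independent squares. Thus $h^0(2K+2Y)\geq2$.

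Otherwise, there are distinct components $Y_1,Y_2$ with $b_{Y_i}\neq0$. Let $y_i$ be their equations, and take $h_i\in H^0(2K+2Y_i)$ not vanishing on $Y_i$. Then $h_1y_2^2$ vanishes on $Y_2$ but not on $Y_1$, and $h_2y_1^2$ vanishes on $Y_1$ but not on $Y_2$. Thus $h^0(2K+2Y_1+2Y_2)\geq2$.
\end{proof}

\begin{corollary}\label{coroPg}
If $p_g(X)>0$ and $H\neq0$, then $P_4(X)\geq2$.
\end{corollary}

\begin{proof}
Take non-zero $z\in H^0(K)$ and $\omega\in H$. Since $b_K(\omega,\omega)>0$, the form $\omega$ restricts non-trivially to some component of $\{z=0\}$, say of multiplicity $\mu$. The section $h\in H^0(4K)$ has order $2\mu-2$ along it, while $z^4$ has order $4\mu$.
\end{proof}

\section{A pencil from two forms}\label{secPencil}

The following lemma is the form of Bott's vanishing that we need.

\begin{lemma}\label{lemBott}
Let $\cG$ be a foliation on $X$, and let $\omega\in H$ be such that $v_\omega$ takes values in $\cG$. Then $b_{K_\cG}(\omega,\cdot)=b_K(\omega,\cdot)$.
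\end{lemma}

\begin{proof}
Let $U'\subseteq U$ be the locus where $T_U/\cG$ is locally free. Locally write $v_\omega=u\otimes\theta$, where $\theta$ is a frame of $\OO(K)$, and put
\[
\nabla(\xi\bmod\cG)=([u,\xi]\bmod\cG)\otimes\theta.
\]
This is well defined since $\cG$ is closed under brackets. It is independent of $\theta$ since $[\varphi u,\xi]\equiv\varphi[u,\xi]$ modulo $\cG$. Its trace is an $\omega$-connection on $\det(T_U/\cG)=\OO(K_\cG-K)$ over $U'$.

Since $U\setminus U'$ has codimension at least $2$, this connection extends to $U$. Thus $e_\omega(K_\cG-K)=0$, and Lemma \ref{lemHodge} (2) applies.
\end{proof}

\begin{theorem}\label{thmPencil}
Let $\omega_1,\omega_2\in H$ be linearly independent. Let $\cG$ be the smallest foliation in which $v_{\omega_1}$ and $v_{\omega_2}$ take values, and let $k$ be its rank.
\begin{enumerate}
\item If $k=1$, then $X$ has a pencil of level $1$.
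\item If $2\leq k<n$, then $X$ has a pencil of level $k^2-k+4$.
\item If $k=n$, then $P_l(X)>0$ and $P_{2l+2}(X)\geq2$ for some $3\leq l\leq\binom n2$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $k=1$, then $v_{\omega_1}$ and $v_{\omega_2}$ are independent sections of $\OO_X(K-K_\cG)$. Thus (1) follows from Theorem \ref{thmCP}.

Assume that $k\geq2$. A saturated subsheaf of $T_U$ of rank one is a foliation, so the saturated subsheaf $\cD_1$ spanned by $v_{\omega_1}$ and $v_{\omega_2}$ has rank $2$. Put $\cD_0=0$, and let $\cD_{i+1}$ be the saturation of $\cD_i+[\cD_1,\cD_i]$ for $i\geq1$. By the Jacobi identity, this sequence increases strictly until it reaches $\cG$. Let $d_i$ be the rank of $\cD_i/\cD_{i-1}$ and put $w=\sum_i i\,d_i$. Since $d_1=2$ and $\sum d_i=k$, we have
\[
2\leq w\leq 2+\sum_{i=2}^{k-1}i=1+\binom k2,
\]
and $w\geq4$ if $k\geq3$.

Remove a subset of codimension at least $2$, so that all $\cD_i$ are subbundles. The bracket induces $\OO$-linear maps
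\[
\cD_1\otimes(\cD_i/\cD_{i-1})\to\cD_{i+1}/\cD_i,
\]
which are generically surjective. By induction, $\cD_i/\cD_{i-1}$ is generically spanned by images of maps from $\OO(-iK)$. For each $i$, choose $d_i$ of these maps which are generically independent. The product of their determinants is a non-zero map $\OO(-wK)\to\det\cG$. Thus there is an effective divisor
\[
Z\sim wK-K_\cG.
\]

By Lemma \ref{lemBott},
\[
b_Z(\omega_i,\cdot)=(w-1)\,b_K(\omega_i,\cdot)\qquad(i=1,2).
\]
Since $w\geq2$ and $b_K$ is positive definite, $b_Z$ has rank at least $2$. By Corollary \ref{coroTwo}, the divisor
\[
M=2K+2Z\sim(2w+2)K-2K_\cG
\]
satisfies $h^0(M)\geq2$.

By Theorem \ref{thmCP}, $(2w+2)K-M$ is pseudo-effective. This proves (2). If $k=n$, then $K_\cG=K$, and (3) holds with $l=w-1$.
\end{proof}

\begin{remark}\label{remContact}
Suppose that $n=k=3$. Write $v_{\omega_i}=u_i\otimes\theta$ locally, where $\theta$ is a volume form. Then $Z$ is defined by the non-zero section
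\[
s=\theta(u_1,u_2,[u_1,u_2])\,\theta^{\otimes3}\in H^0(3K).
\]
This expression is independent of $\theta$ and is homogeneous of degree $2$ in each $\omega_i$. Thus $\iota^*s=s$ for every birational self-map $\iota$ of $X$ with $\iota^*\omega_i=-\omega_i$ for $i=1,2$.
\end{remark}

\section{Proof of Theorem \ref{thmN}}\label{secN}

For a pencil $f:W\to B$ with general fiber $F$, we write $A=\pi^*K_X|_F$.

\begin{lemma}\label{lemExt}
Let $X$ be a minimal $n$-fold of general type with a pencil of level $a$. Let $a'>a$ be a rational number.
\begin{enumerate}
\item We have $(a'+1)A\geq_\bQ K_0$ and
\[
K_X^n\geq\frac{A^{n-1}}{a}\geq\frac{\vol(F)}{a(a+1)^{n-1}}.
\]
\item Let $e\in\{1,2\}$ and $m-1>ea'$. After blowing up $W$, there is a $\bQ$-divisor $N\equiv(m-1-ea')\pi^*K_X$ with the following property. For distinct general fibers $F_1,\dots,F_e$, we have $K_W+\lceil N\rceil+\sum F_i\leq mK_W$, and the sections of this divisor surject onto
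\[
\bigoplus_{i=1}^e H^0\big(K_{F_i}+\lceil N|_{F_i}\rceil\big).
\]
Here $N$ depends on the $F_i$ only through integral multiples of fibers.
\end{enumerate}
In (2), the divisor $L=N|_F$ is nef and big, and
\begin{equation}\label{eqL}
L\sim_\bQ(m-1-ea')A\geq_\bQ\frac{m-1-ea'}{a'+1}K_0.
\end{equation}
\end{lemma}

\begin{proof}
The divisor $a'\pi^*K_X-F$ is big. Thus $|pa'K_W|\lsgeq|pF|$ for all sufficiently large and divisible $p$, and Proposition \ref{propCC} gives the first inequality. Intersecting $a\pi^*K_X-F$ with $(\pi^*K_X)^{n-1}$ gives $aK_X^n\geq A^{n-1}$. Letting $a'$ tend to $a$ proves (1).

Write $a'\pi^*K_X\sim_\bQ F'+E$, where $F'$ is a fixed fiber and $E\geq0$. We may assume that $E$ and the exceptional divisors have simple normal crossing support. Put
\[
N=(m-1)\pi^*K_X-eE-\sum F_i.
\]
Since $\lceil(m-1)\pi^*K_X\rceil\leq(m-1)K_W$, the inequality in (2) holds. The surjectivity follows from Kawamata--Viehweg vanishing theorem. Finally, \eqref{eqL} follows from (1).
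\end{proof}

Below, $a'$ is always taken so close to $a$ that the strict inequalities which hold for $a$ also hold for $a'$.

\begin{proposition}\label{propBir}
Let $X$ be a minimal $n$-fold of general type with a pencil of level $a$. If $|rK_F|$ defines a birational map, then $|mK_X|$ defines a birational map when
\[
m\geq(a+1)\big((n-1)r+2\big).
\]
\end{proposition}

\begin{proof}
Take $e=2$ in Lemma \ref{lemExt}. It suffices to prove that $|K_F+\lceil L\rceil|$ defines a birational map, since then $|mK_W|$ also separates two general fibers. By \eqref{eqL}, we have $L\geq_\bQ\lambda K_0$ with $\lambda>(n-1)r$.

We may replace $F$ by a higher model and $L$ by its pullback. Thus we may assume that $|M|=\Mov|rK_F|$ is base point free. Since $rK_0\geq_\bQ M$, we may also assume that $L\geq(n-1)M+Q$, where $Q$ is nef and big and its fractional part has simple normal crossing support. Then
\[
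|K_F+\lceil L\rceil|\lsgeq|K_F+\lceil Q\rceil+(n-2)M|+|M|.
\]

Let $C$ be the intersection of $n-2$ general members of $|M|$. It has genus at least $2$, so $h^0(K_C+\lceil Q\rceil|_C)>0$. By repeated use of Kawamata--Viehweg vanishing theorem, these sections lift to $K_F+\lceil Q\rceil+(n-2)M$. Thus $|K_F+\lceil L\rceil|\lsgeq|M|$ defines a birational map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}]
If $p_g(X)>0$, then $P_4(X)\geq2$, either trivially or by Corollary \ref{coroPg}. Thus $X$ has a pencil of level $4$.

If $p_g(X)=0$, then Theorem \ref{thmPencil} gives a pencil of level $1$, $n^2-3n+6$ or $n^2-n+2$.

In all cases $X$ has a pencil of level $a=n^2-n+2$. The two bounds follow from Lemma \ref{lemExt} (1) and Proposition \ref{propBir}.
\end{proof}

\section{Birationality criteria for threefolds}\label{sec3}

We begin with the restriction of forms to a fiber.

\begin{lemma}\label{lemFiber}
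Let $W\to B$ be a fibration from a smooth projective $n$-fold of general type onto a curve, with general fiber $F$. Let $t$ be a local coordinate on $B$. Every non-zero element of the kernel of
\[
H^0(W,\Omega_W^{n-1})\to H^0(K_F)
\]
has the form $dt\wedge\alpha$, where $\alpha$ restricts to a non-zero holomorphic $(n-2)$-form on a general fiber.

In particular, if $n=3$ and $h^{2,0}(W)\geq2$, then either $q(F)>0$, or this map is injective and $p_g(F)\geq2$. Thus $p_g(F)>0$, and $K_0^2\geq2$ unless $F$ is a $(1,2)$-surface.
\end{lemma}

\begin{proof}
A global holomorphic form is closed, so the cohomology class of its restriction to the smooth fibers is locally constant. A holomorphic form on a fiber is determined by its class. Thus a form in the kernel vanishes on all smooth fibers, which gives the first assertion. The rest follows from Proposition \ref{propSurf} (3) and Noether's inequality.
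\end{proof}

\begin{lemma}\label{lemCurve}
Let $X$ be a minimal 3-fold of general type with a pencil of level $a$. Suppose that $p_g(F)=2$ and $q(F)=0$. Let $C$ be a general member of $\Mov|K_F|$, made base point free by blowing up, and put $\xi=(A\cdot C)$. If $m>2a+2$, then
\[
|mK_W||_C\lsgeq|K_C+D|
\]
for some divisor $D$ on $C$ with $\deg D\geq(m-2a-2)\xi$. If moreover $(m-2a-2)\xi>1$, then $m\xi\geq2g(C)$.
\end{lemma}

\begin{proof}
The pencil $\Mov|K_F|$ is rational and has dimension $1$, so $C$ is irreducible. Take $e=1$ in Lemma \ref{lemExt}. Since $(a'+1)A\geq_\bQ C$, we have $L\geq C+Q$ with $Q\equiv(m-2a'-2)A$. By Kawamata--Viehweg vanishing theorem, we can take $D=\lceil Q\rceil|_C$. Its degree is an integer which is at least $(m-2a'-2)\xi$. This proves the first assertion for $a'$ close to $a$.

If $\deg D\geq2$, then $|K_C+D|$ is base point free. Since $m\pi^*K_X\geq_\bQ\Mov|mK_W|$, we get $m\xi\geq\deg(K_C+D)\geq2g(C)$.
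\end{proof}

\begin{proposition}\label{propLevel6}
Let $X$ be a minimal 3-fold of general type with $h^{2,0}(X)\geq2$ and with a pencil of level $6$. Then $K_X^3\geq\frac1{210}$, and $|mK_X|$ defines a birational map when $m\geq25$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemFiber}, we have $p_g(F)>0$. Since $\frac{m-13}{7}>1$, Lemma \ref{lemExt} with $e=2$ and Proposition \ref{propSurf} (2) show that $|mK_W|$ separates two general fibers. It remains to treat $|mK_W||_F$. Take $e=1$. Then $L\geq_\bQ\lambda K_0$ with $\lambda>2$, since $\frac{m-7}{7}>2$.

\medskip

\textbf{Case 1}. $K_0^2\geq2$.

We have $L^2>8$. By Proposition \ref{propSurf} (1), $L$ has degree greater than $4$ on every curve through a very general point. Thus Theorem \ref{thmML} applies. By Lemma \ref{lemExt} (1), $K_X^3\geq\frac1{147}$.

\medskip

\textbf{Case 2}. $F$ is a $(1,2)$-surface.

Keep the notation of Lemma \ref{lemCurve}. We have $g(C)\geq2$ and $\xi\geq\frac17(K_0\cdot C)\geq\frac17$. Applying the lemma in degree $22$ gives $\xi\geq\frac2{11}$. Applying it again in degree $20$ gives $\xi\geq\frac15$.

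For $m\geq25$ we now have $\deg D\geq\frac{11}5>2$, so $|K_C+D|$ is very ample. Since $\lambda-1>1$, Proposition \ref{propSurf} (2) gives $h^0(K_F+\lceil L\rceil-C)>0$. Thus $|mK_W||_F\lsgeq|C|$ separates two general members of $|C|$, and it defines a birational map. Finally,
\[
K_X^3\geq\frac{A^2}{6}\geq\frac{(A\cdot K_0)}{42}\geq\frac{\xi}{42}\geq\frac1{210}.\qedhere
\]
\end{proof}

\begin{proposition}\label{propContact}
Let $X$ be a minimal 3-fold of general type with two 2-forms $\omega_1,\omega_2$ for which $k=3$ in Theorem \ref{thmPencil}. Then $K_X^3\geq\frac1{324}$, and $|mK_X|$ defines a birational map when $m\geq25$.
\end{proposition}

\begin{proof}
By Theorem \ref{thmPencil}, we have $P_3(X)>0$ and $P_8(X)\geq2$. Let $s\in H^0(3K_X)$ be as in Remark \ref{remContact}. Choose linearly independent $h_0,h_1\in H^0(8K_X)$. They induce a pencil $f:W\to B$ of level $8$.

We first show that $F$ is neither a $(1,2)$-surface nor a $(2,3)$-surface. Suppose otherwise. By Proposition \ref{propSurf} (5), the tricanonical map of $F$ is a double cover of a rational surface. The covering involution of the generic fiber defines a birational involution $\iota$ of $X$ over $B$. It acts by $-1$ on $H^0(K_F)$. It acts on $H^0(3K_F)$ by a scalar, which is $-1$ because this space contains the cubes of canonical forms.

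Since $q(F)=0$, Lemma \ref{lemFiber} gives $\iota^*\omega_i=-\omega_i$. Thus $\iota^*s=s$ by Remark \ref{remContact}. It follows that $s$ vanishes on a general fiber, which is a contradiction.

By Lemma \ref{lemFiber}, we now have $K_0^2\geq2$. Thus $K_X^3\geq\frac{2}{8\cdot9^2}=\frac1{324}$.

For birationality, we may assume that $q(X)=0$ by Theorem \ref{thmKnown} (2). Then $B\cong\bP^1$. Every integer which is at least $14$ is a sum of $3$'s and $8$'s, so $P_{m-8}(X)>0$. Thus $|mK_W|\lsgeq|F|$ separates two general fibers, and it remains to treat $|mK_W||_F$.

Take $e=1$ in Lemma \ref{lemExt}. Then $L\geq_\bQ\lambda K_0$, where $\lambda$ is arbitrarily close to $\frac{m-9}9\geq\frac{16}9$. By Proposition \ref{propSurf} (1), $L$ has degree at least $2\lambda>3$ on every curve through a very general point. By Theorem \ref{thmML}, we are done whenever $L^2>9$.

\medskip

\textbf{Case 1}. $K_0^2\geq3$.

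We have $L^2\geq3\lambda^2>9$.

\medskip

\textbf{Case 2}. $K_0^2=2$ and $q(F)>0$.

By Proposition \ref{propSurf} (3), $p_g(F)=q(F)=1$. After blowing up, the Albanese map of the generic fiber factors $f$ through a fibration $g:W\to S$ onto a smooth surface. By \cite[Lemma 7.3]{Vie}, we may assume that every divisor which $g$ maps to a point is $\pi$-exceptional. Let $C$ be a general fiber of $g$ and put $d=\deg K_C$.

Since $p_g(F)<h^{2,0}(X)$, some non-zero 2-form vanishes on $F$. By Lemma \ref{lemFiber}, it is the pullback of a rational 2-form on $S$. A pole of the latter would give a pole on $W$. Thus $p_g(S)>0$.

Let $T$ be an ample divisor on $S$, and choose an integer $c$ with $h^0(cK_W-g^*T)>0$. By Viehweg's weak positivity theorem (\cite[Theorem III]{Vie}), for every $i>0$ there is $j>0$ such that
\[
\big(\operatorname{Sym}^{ij}g_*\omega_{W/S}\big)^{\vee\vee}\otimes\OO_S(jT)
\]
is generically generated by global sections. Since $p_g(S)>0$, these sections give sections of $(i+c)jK_W$. Indeed, their only possible poles are $\pi$-exceptional, and $X$ is terminal. On $C$ they span a system whose moving part has degree $ijd$. Thus $(i+c)(A\cdot C)\geq id$ for all $i$, and hence $(A\cdot C)\geq d$.

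The divisor $K_0-\frac1dC$ has self-intersection $0$ and positive degree on $C$, so it is pseudo-effective. Thus $(A\cdot K_0)\geq1$, and $A^2\geq\frac19$ by Lemma \ref{lemExt} (1). By \eqref{eqL}, we get $L^2>9$.

\medskip

By Lemma \ref{lemFiber} and Noether's inequality, $F$ is a $(2,2)$-surface in the remaining cases, and $q(F)=0$.

\medskip

\textbf{Case 3}. $F$ is a $(2,2)$-surface and $m\geq27$.

If $m\geq28$, then $\lambda>2$, and Theorem \ref{thmML} applies.

If $m=27$, take $D\sim9K_X$ and the resolution in Proposition \ref{propZhang}. We have $|27K_W|\lsgeq|K_W+\lceil2\pi^*D\rceil+F|$. By Kawamata--Viehweg vanishing theorem and Proposition \ref{propZhang},
\[
|27K_W||_F\lsgeq|K_F+2K_0|\lsgeq|3K_0|.
\]
This defines a birational map by Proposition \ref{propSurf} (4).

\medskip

\textbf{Case 4}. $F$ is a $(2,2)$-surface and $m\in\{25,26\}$.

Consider the sections
\[
\beta_i=(h_0\,dh_1-h_1\,dh_0)\wedge\omega_i\in H^0(17K_X)\qquad(i=1,2).
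\]
By Lemma \ref{lemFiber}, the forms $\omega_1|_F,\omega_2|_F$ are a basis of $H^0(K_F)$. Thus $\beta_i\neq0$, and $(\beta_2/\beta_1)|_F$ defines the canonical pencil $|C|$ of $F$. Since $P_{m-17}(X)>0$, the system $|mK_W||_F$ separates two general members of $|C|$.

We have $(A\cdot C)\geq\frac29$. By Lemma \ref{lemCurve}, $|mK_W||_C\lsgeq|K_C+D|$ with $\deg D\geq2$. The map defined by $|K_C+D|$ is either birational or a double cover of a rational normal curve.

Suppose that $|mK_X|$ does not define a birational map. Then it defines a map of degree $2$. Its covering involution $\iota$ preserves $F$ and $C$, and $C/\iota$ is rational. Thus $F/\iota$ is uniruled, and $\iota$ acts by $-1$ on $H^0(K_F)$. As before, $\iota^*\omega_i=-\omega_i$ and $\iota^*s=s$.

Since $P_{m-8}(X)>0$ and $P_{m-17}(X)>0$, every ratio of two sections of $8K_X$, or of $17K_X$, is $\iota$-invariant. Thus $\iota$ acts by a sign $\varepsilon_8$ on $H^0(8K_X)$ and by a sign $\varepsilon_{17}$ on $H^0(17K_X)$. The sections $\beta_1$ and $s^3h_0$ give
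\[
\varepsilon_{17}=-\varepsilon_8^2=-1,\qquad\varepsilon_{17}=\varepsilon_8.
\]

Let $h\in H^0(8K_X)$ be the Hessian of $s$ with respect to $\omega_1$. Then $\iota^*h=-h$. On the other hand, $\iota$ is an isomorphism in codimension one because $X$ is minimal. By Remark \ref{remNatural}, $\iota^*h-h$ is divisible by $s^2$. Thus $h$ is divisible by $s^2$.

Since $b_{K_X}(\omega_1,\omega_1)>0$, the form $\omega_1$ restricts non-trivially to some component of $\{s=0\}$. Along this component, $h$ has smaller order than $s^2$ by \eqref{eqOrder}. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm3} and Theorem \ref{thm4}}\label{secEnd}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply Theorem \ref{thmPencil} to two linearly independent 2-forms. If $k\leq2$, then $X$ has a pencil of level $6$, and Proposition \ref{propLevel6} applies. If $k=3$, then Proposition \ref{propContact} applies. The last assertion follows from $\chi(\OO_X)\leq1+h^{2,0}(X)$.
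\end{proof}

The same two propositions give the following statement.

\begin{corollary}\label{coroVol}
Let $X$ be a minimal 3-fold of general type with $h^{2,0}(X)\geq2$. Then $K_X^3\geq\frac1{324}$. If $P_3(X)=0$ or $P_8(X)\leq1$, then $K_X^3\geq\frac1{210}$. \qed
\end{corollary}

\begin{proof}[Proof of Corollary \ref{coroDelta}]
By \cite[Table 10.1]{Zhang}, we have $\chi(\OO_X)\in\{2,3\}$ and $K_X^3\leq\frac1{252}$. Since $P_8(X)\leq1$, Corollary \ref{coroVol} gives $h^{2,0}(X)\leq1$. Thus $\chi(\OO_X)=2$. The six listed types are the entries of the table with $\chi=2$ and $K^3\geq\frac1{420}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
In each case we find a pencil of level $a$, an integer $r$ such that $|rK_F|$ defines a birational map, and a lower bound $v$ for $\vol(F)$. When $p_g(X)=0$, we choose two linearly independent 3-forms $\omega_1,\omega_2$ and let $k$ be as in Theorem \ref{thmPencil}.

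\medskip

\textbf{Case 1}. $p_g(X)>0$.

As in the proof of Theorem \ref{thmN}, there is a pencil of level $4$, and $p_g(F)>0$. By Theorem \ref{thmKnown} (3), we can take $(a,r,v)=(4,18,\frac1{75})$.

\medskip

\textbf{Case 2}. $k=1$.

By Theorem \ref{thmKnown} (1), we can take $(a,r,v)=(1,57,\frac1{1680})$.

\medskip

\textbf{Case 3}. $k=2$ or $3$.

There is a pencil of level $10$. If $p_g(F)=0$, then $\omega_i=dt\wedge\alpha_i$ by Lemma \ref{lemFiber}. Since $\omega_1,\omega_2$ are independent at a general point, so are $\alpha_1|_F,\alpha_2|_F$. Thus either $p_g(F)>0$ or $h^{2,0}(F)\geq2$. By Theorem \ref{thmKnown} (3), Theorem \ref{thm3} and Corollary \ref{coroVol}, we can take $(a,r,v)=(10,25,\frac1{324})$.

\medskip

\textbf{Case 4}. $k=4$.

There is a pencil of level $14$. If both $\omega_i$ vanished on $F$, then both $v_{\omega_i}$ would be tangent to the fibers, and we would have $k\leq3$. Thus $p_g(F)>0$, and we can take $(a,r,v)=(14,18,\frac1{75})$.

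\medskip

The values of $(a+1)(3r+2)$ in the four cases are $280$, $346$, $847$ and $840$. The least value of $v/(a(a+1)^3)$ is $\frac1{4312440}$, attained in Case 3. We conclude by Proposition \ref{propBir} and Lemma \ref{lemExt} (1). Finally, if $q(X)=0$, then $\chi(\OO_X)\geq1-h^{3,0}(X)$.
\end{proof}

By Theorem \ref{thm3} and Theorem \ref{thmKnown}, a 3-fold attaining $r_3$ has $q=p_g=0$ and $h^{2,0}\leq1$. With only one form, the foliation in Theorem \ref{thmPencil} has rank one, and Bott's connection forces no degeneracy divisor. The following case remains open.

\begin{question}
Does $|mK_X|$ define a birational map for all $m\geq27$ and all minimal 3-folds $X$ of general type with $h^{2,0}(X)=1$?
\end{question}

\end{document}
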